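# Degenerate elliptic systems with locally integrable forcing: the full range of exponents and a single critical value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Miyakawa solved $p$-Laplace type systems with absorption and forcing $\operatorname{div}(|f|^{p-2}f)$, $f\in L^q_{\rm loc}$, for $q$ slightly below $p$. For $p\ne2$ we prove existence for all $q\ge\max\{1,p-1\}$, on any open set and without monotonicity, for all scalar equations and a class of systems containing the $p$-Laplacian. For the $p$-Laplace system in $\mathbb R^d$ we show that solvability with the Calderón–Zygmund estimate fails at exactly one exponent below $p$. We deduce local maximal regularity for the problem with absorption on both sides of that exponent.

## 1. Introduction and results

Let $d\ge2$, $N\ge1$, $1<p<r<\infty$ and, unless stated otherwise, $p\neq2$. Put
$$\mathbb M=\mathbb R^{N\times d},\qquad J\xi=|\xi|^{p-2}\xi,\qquad \beta(u)=|u|^{r-2}u,\qquad m=\max\{1,p-1\}.$$
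For an open set $\Omega\subset\mathbb R^d$ let $\Omega_R=\Omega\cap B_R$. On $\Omega$, the subscript "loc" means integrability on every $\Omega_R$. We study
$$-\operatorname{div}A(x,\nabla u)+\beta(u)=-\operatorname{div}Jf+\beta(g)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
Here $A$ is a Carathéodory map and, for some $C_1,C_2>0$ and $0\le\mu\in L^p_{\rm loc}$,
$$A(x,\xi):\xi\ge C_1|\xi|^p-\mu(x)^p,\qquad |A(x,\xi)|\le C_2|\xi|^{p-1}+\mu(x)^{p-1}. \tag{A}$$
As in [AM], a *solution* is a distributional solution $u\in W^{1,m}_{\rm loc}$ with $\beta(u)\in L^1_{\rm loc}$ and $\eta u\in W^{1,1}_0(\Omega)$ for all $\eta\in C_c^\infty(\mathbb R^d)$.

Call $q$ *admissible* if $\max\{1,p-p/r\}<q<p$. For such $q$ put $s=rq/p$, so that $s>r-1$, and $\kappa=rq/(r-p)$. The scale-invariant maximal regularity estimate is
$$\int_{\Omega_R}\big(|\nabla u|^q+|u|^s\big)\le C\int_{\Omega_{2R}}\big(|f|^q+|g|^s+\mu^q\big)+CR^{d-\kappa}\qquad(R>0). \tag{MR}$$

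### Known results

Akagi and Miyakawa [AM] pose (P) for $f\in L^q_{\rm loc}$ and $g\in L^s_{\rm loc}$ with $p-1\le q<p$ and $r-1\le s<r$. They prove existence and local estimates when $\Omega$ is Lipschitz, $A$ is monotone, $s=rq/p$ and $q>p-\varepsilon_0$, for a small unspecified $\varepsilon_0\le p/r$. This extends Bulíček–Schwarzacher [BS], who treat bounded domains without absorption. The underlying estimates near $q=p$ go back to Iwaniec–Sbordone [IS] and Lewis [L]. Scalar equations with $f=0$ are treated in [Br, BGV]. For $p=2$, Uhlenbeck type structure and no absorption, all $q>1$ are covered in [BDS].

Far below $p$, the known results are counterexamples. For $q$ near $m$, Colombo and Tione [CT] constructed infinite-energy $W^{1,q}$ solutions of $\Delta_pu=0$, and Schikorra [S] disproved the a priori estimate conjectured by Iwaniec. See [SV] for operators of linear growth. To my knowledge, existence for general $f\in L^q$ in the whole range was open. Nor was it known that the range of the estimates meets the range of the counterexamples.

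### New results

We use the structure condition
$$A(x,b\otimes n)\in b\otimes\mathbb R^d\qquad\text{for all } b\in\mathbb R^N\setminus\{0\},\ n\in\mathbb R^d. \tag{R}$$
It is automatic for $N=1$. It also holds if $A(x,\xi)=\xi M(x,\xi)$ with a $d\times d$ matrix $M$, in particular for $A=J$.

**Theorem 1 (existence in the full range).** *Let $\Omega$ be any open set and let $A$ satisfy (A) and (R). Monotonicity is not assumed.*

*(a) Let $f\in L^m_{\rm loc}$ and $\beta(g)\in L^1_{\rm loc}$. If $p\le2-1/d$, assume also that $g\in L^s_{\rm loc}$ for some $s>\max\{r-1,r/p\}$. Then (P) has a solution.*

*(b) There is $q_0=q_0(d,N,p,C_1,C_2)>m$ with the following property. If $m\le q\le q_0$, $s\ge r-1$ and $\frac{r-1}s<\frac{p-1}q+\frac1d$, then for all $f\in L^q_{\rm loc}$ and $g\in L^s_{\rm loc}$ there is a solution in $W^{1,q}_{\rm loc}\cap L^\infty$.*

**Theorem 2 (the critical exponent).** *There is $q_*=q_*(d,N,p)\in(m,p)$ such that the following hold for $m\le q<p$.*

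*(a) If $q>q_*$, every $W^{1,q}$ solution of $\Delta_pu=0$ in an open set is locally in $W^{1,p}$. If $q<q_*$, there are nonzero compactly supported solutions in $W^{1,q}(\mathbb R^d)$.*

*(b) An estimate $\|\nabla u\|_q\le C\|f\|_q$ holds for all solutions of $\Delta_pu=\operatorname{div}Jf$ in $\mathbb R^d$ with $\nabla u,f\in L^q$ if and only if $q>q_*$.*

*(c) There is a constant $C$ such that this equation has, for every $f\in L^q(\mathbb R^d)$, some solution with $\|\nabla u\|_q\le C\|f\|_q$, if and only if $q\neq q_*$.*

**Theorem 3 (maximal regularity).** *Let $A=J$, $\mu=0$, let $q\ne q_*$ be admissible, and let $f\in L^q_{\rm loc}$, $g\in L^s_{\rm loc}$.*

*(a) If $q<q_*$, then on every open set (P) has a solution satisfying (MR).*

*(b) Let $q>q_*$, and if $N\ge2$ assume $q>d(1-p/r)$. If $\Omega=\mathbb R^d$, then (P) has a solution satisfying (MR). The same holds on any, possibly unbounded, $C^1$ domain, with $C$ depending also on $\Omega$ and $R$.*

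Apart from the last case, $C$ depends only on $d,N,p,r,q$. So for the scalar $p$-Laplacian on $\mathbb R^d$ or a $C^1$ domain, the small interval of [AM] becomes the whole admissible interval with at most one point removed. The same is true for the system when $p(r-1)\ge d(r-p)$, for instance when $p\ge d$.

Theorem 1 is false for $p=2$. Indeed, a Dirac mass is the divergence of an $L^1_{\rm loc}$ field, and $-\Delta u+\beta(u)=\delta_0$ has no solution if $d\ge3$ and $r-1\ge d/(d-2)$ [BB].

We do not compute $q_*$, and we claim neither uniqueness nor the weighted energy estimate of [AM]. Systems violating (R) are not treated. Neither is maximal regularity for $N\ge2$ and $q_*<q\le d(1-p/r)$.

### Method

At each exponent, either convex integration solves every problem, or it is obstructed by a homogeneous quasiconvex function vanishing on the graph of $J$. The main new step, Lemma 4.4, turns any such obstruction into an a priori estimate.

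The use of quasiconvex envelopes to study critical exponents is in the spirit of Yan and Zhou [YZ]. The flexible side is inspired by [CT] and by Faraco's staircase laminates.

We write $\mathcal B$ for Bogovskiĭ's right inverse of the divergence on a ball or cube. It maps mean-zero $L^t$ functions boundedly into $W_0^{1,t}$ for $1<t<\infty$. For this, the Helmholtz projection and the density statement in Section 4, see [G].

## 2. Flexibility

Write $\hat q=q/(p-1)$. For $z=(\xi,\sigma)\in\mathbb M^2$ and $t>0$ put
$$[z]=|\xi|+|\sigma|^{1/(p-1)},\qquad t\circ z=(t\xi,t^{p-1}\sigma).$$
A *field* is a pair $w=(X,S)$ of $\mathbb M$-valued functions on $\mathbb R^d$ or on $\mathbb T=\mathbb R^d/\mathbb Z^d$, with $\operatorname{curl}X=0$ and $\operatorname{div}S=0$ row by row. A *test field* is a field $(\nabla u,S)$ with $u,S\in C_c^\infty(\mathbb R^d)$.

A smooth periodic field of mean zero has the form $y=(\nabla\phi,\operatorname{div}\Xi)$, with $\phi,\Xi$ smooth and periodic and $\Xi^\alpha_{ij}=-\Xi^\alpha_{ji}$. For $\eta\in C_c^\infty$ it can be localized to the test field
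$$\big(\nabla(k^{-1}\eta\,\phi(kx)),\ \operatorname{div}(k^{-1}\eta\,\Xi(kx))\big)=\eta(x)y(kx)+O(1/k). \tag{2.1}$$

For continuous $\Phi\ge0$ on $\mathbb M^2$, let $\Phi^{qc}(z)$ be the infimum of $\int_{\mathbb T}\Phi(w)$ over smooth periodic fields with mean $z$. Call $\Phi$ *quasiconvex* if $\Phi=\Phi^{qc}$.

The operator $(\operatorname{curl},\operatorname{div})$ has constant rank. By [FM, Proposition 3.4], $\Phi^{qc}$ is therefore quasiconvex and convex along the wave cone. As $d\ge2$, this cone contains $(\zeta,0)$ and $(0,\zeta)$ whenever $\operatorname{rank}\zeta\le1$. In particular $\Phi^{qc}$ is separately convex, hence continuous.

Suppose $\Phi$ is quasiconvex and $\Phi\le c(\lambda+[\cdot])^q$, with $m\le q\le p$ and $\lambda\geq 0$. Let $T=\lambda+[z]+[z']$. The interior Lipschitz bound for separately convex functions, applied to $T^{-q}\Phi(T\circ\cdot)$, gives
$$|\Phi(z)-\Phi(z')|\le Cc\,\big(T^{q-1}|\xi-\xi'|+T^{q-p+1}|\sigma-\sigma'|\big). \tag{2.2}$$
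So families with a common such bound are precompact under locally uniform convergence, and their limits are quasiconvex. By mollification, the Jensen inequality $\Phi(\int w)\le\int\Phi(w)$ holds for all periodic fields in $L^q\times L^{\hat q}$.

**Definition.** Let $A:\mathbb M\to\mathbb M$ be continuous and satisfy (A) with a constant $\mu\ge0$. Put
$$V_\Lambda=\big([z]^q+\Lambda|\sigma-A(\xi)|^{\hat q}\big)^{qc}.$$
We call $A$ *$q$-flexible* with constant $C$ if $V_\Lambda(z)\le C(\mu+[z])^q$ for all $z$ and all $\Lambda>0$. For $J$ we always take $\mu=0$.

**Proposition 2.1.** *There are $q_0\in(m,p)$ and $C$, depending only on $d,N,p,C_1,C_2$, such that every such $A$ satisfying (R) is $q$-flexible with constant $C$ for $m\le q\le q_0$.*

*Proof.* The map $t^{1-p}A(t\,\cdot)$ satisfies (A) with $\mu/t$. So it suffices to treat $\mu=1$; the case $\mu=0$ follows by letting $\mu\downarrow0$.

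If the claim fails, there are $q_j\to m$ and $A_j,\Lambda_j$ whose envelopes $V_j$ satisfy
$$c_j:=\sup_z\frac{V_j(z)}{(1+[z])^{q_j}}\to\infty.$$
Each $c_j$ is finite. Choose $z_j$ where the ratio is at least $c_j/2$, and put
$$t_j=1+[z_j],\qquad \Phi_j(z)=c_j^{-1}t_j^{-q_j}V_j(t_j\circ z).$$
Then $\Phi_j\le(1+[\cdot])^{q_j}$, and $\Phi_j\ge1/2$ somewhere in $\{[z]\le1\}$. Moreover $\Phi_j\le[\cdot]^{q_j}/c_j$ on the graph of $t_j^{1-p}A_j(t_j\,\cdot)$. A subsequence converges to a quasiconvex $\Phi\not\equiv0$ with $\Phi\le(1+[\cdot])^m$. Its zero set has the following property.

> (K) Either component of $(\xi,\sigma)$ can be prescribed, and the other chosen so that $\Phi(\xi,\sigma)=0$ and $1+|\sigma|$ is comparable to $1+|\xi|^{p-1}$. If the prescribed component has rank one, the other can be chosen of rank at most one.

Indeed, continuous coercive maps are onto by Brouwer's theorem. By (R), this also applies to their restrictions to $b\otimes\mathbb R^d$. So the graphs above have this property with uniform constants, and it passes to the limit.

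Let $p>2$, so $m=p-1$. By (2.2) there is a least $c<\infty$ such that
$$|\Phi(\xi,\sigma+\zeta)-\Phi(\xi,\sigma)|\le c|\zeta|$$
whenever $\zeta$ has only one nonzero column. Fix such a $\zeta$ with $|\zeta|=1$, and let $T\ge1$. By (K),
$$\Phi(\xi,T\zeta)\le cT+Cc(1+|\xi|^{p-1})\quad\text{for all }\xi.$$
Also by (K), $\Phi(\xi_T,T\zeta)=0$ for some $\xi_T$ of rank at most one with $|\xi_T|^{p-1}\le CT$. Convexity on the segment from $-\delta\xi_T$ to $\xi_T$ gives
$$\Phi(0,T\zeta)\le\frac{\Phi(-\delta\xi_T,T\zeta)}{1+\delta}\le\theta cT+Cc,\qquad\theta=\frac{1+C\delta^{p-1}}{1+\delta}.$$
Since $p-1>1$, we can fix $\delta>0$ with $\theta<1$.

For fixed $(\xi,\sigma)$, (2.2) gives $\Phi(\xi,\sigma+T\zeta)=\Phi(0,T\zeta)+o(T)$ as $T\to\infty$. Hence all slopes of the convex function $T\mapsto\Phi(\xi,\sigma+T\zeta)$ are at most $\theta c$. The same holds for $-\zeta$, so $c\le\theta c$ and $c=0$. Then (K) forces $\Phi\equiv0$, a contradiction.

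For $p<2$, exchange $\xi$ and $\sigma$ and replace $p$ by $p'>2$. Property (K), the bound (2.2) and the convexity directions used are symmetric under this exchange. ∎

## 3. Flexibility gives solutions

**Proposition 3.1.** *Let $A(x,\cdot)$ be $q$-flexible, with a uniform constant, for a.e. $x$ in an open cube $Q$. Let $v\in W^{1,q}(Q)$ with $\beta(v)\in L^1$, let $\sigma\in L^{\hat q}(Q)$ and $\varepsilon>0$, and put $I=\int_Q(\mu+[(\nabla v,\sigma)])^q$. Then there is $u\in v+W_0^{1,q}(Q)$ with $|u-v|\le\varepsilon$, $\int_Q|\nabla u|^q\le CI$, and*
$$\int_QA(x,\nabla u):\nabla\varphi+\beta(u)\cdot\varphi=\int_Q\sigma:\nabla\varphi+\beta(v)\cdot\varphi\qquad\text{for all }\varphi\in C^1(\overline Q). \tag{3.1}$$
*The constant is independent of $Q$ and $\varepsilon$. The same holds with $\beta$ replaced by $0$.*

*Proof.* If $I=0$, take $u=v$. Assume $I>0$. For $z=(\xi,\sigma)\in\mathbb M^2$ put
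$$e(x,z)=|\sigma-A(x,\xi)|,\qquad\omega(x,z)=e(x,z)\,(\mu(x)+[z])^{q-p+1}.$$

*Step 1: a pointwise statement.* Fix $x$ and $z$, and let $z_0=(\xi,A(x,\xi))$. The envelope of $[\cdot-z_0]^q+\Lambda e(x,\cdot)^{\hat q}$ vanishes at $z_0$. By flexibility it is at most $C(\mu+[z]+[\cdot])^q$. By (2.2), its value at $z$ is at most $C\omega(x,z)$, for every $\Lambda$. Also $[z-z_0]^q\le C\omega(x,z)$. So for each $\delta'>0$ there is a smooth periodic field $y$ of mean zero with
$$\int_{\mathbb T}e(x,z+y)^{\hat q}<\delta',\qquad\int_{\mathbb T}[y]^q<C\omega(x,z)+\delta'. \tag{3.2}$$

*Step 2: one correction.* Let $z=(\nabla v,\sigma)$ and $\delta>0$. We construct $z'=(\nabla v',\sigma')$, with $v'\in v+W^{1,q}_0$ and $|v'-v|\le\delta$, which leaves the right side of (3.1) unchanged and satisfies
$$\int_Qe(x,z')^{\hat q}\le\delta,\qquad\int_Q[z'-z]^q\le C\int_Q\omega(x,z)+\delta. \tag{3.3}$$

Fix a sequence $(y_i)$ that is uniformly dense among smooth mean-zero fields. Let $E_i$ be the measurable set where $y_i$ is the first member satisfying (3.2) at $(x,z(x))$. Take $\delta'$ small, keep a large finite number of the $E_i$, and approximate their indicators in measure by $\eta_i\in C_c^\infty(Q;[0,1])$.

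Let $(\nabla\phi_k,\tau_k)$ be the sum of the localizations (2.1) of $y_i$ by $\eta_i$. These fields are uniformly bounded, and $\phi_k\to0$ uniformly. Recall that $\int_Q h(x,kx)\,dx\to\int_Q\int_{\mathbb T}h$ for $h\in L^1(Q;C(\mathbb T))$. Together with dominated convergence, this shows that $z+(\nabla\phi_k,\tau_k)$ satisfies (3.3), with $\delta/2$ in place of $\delta$, for large $k$. This finishes the step if $\beta=0$.

Otherwise fix $0\le\psi\in C_c^\infty(Q)$ with $\psi\not\equiv0$. Take $\chi\in C_c^\infty(\mathbb R^N;[0,1])$ with $|\nabla\chi|\le1$ and $\chi=1$ on $B_L$, where $L$ is large. Put
$$v'=v+\chi(v)(\phi_k+c\psi),\qquad c\in\mathbb R^N.$$
As $k\to\infty$, the maps $c\mapsto\int_Q(\beta(v')-\beta(v))$ converge locally uniformly to a map $\Gamma$. Strict monotonicity of $\beta$ gives $\Gamma(c)\cdot c>0$ for $c\ne0$. By Brouwer's theorem the maps therefore have zeros $c_k\to0$. With $c=c_k$, set
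$$\sigma'=\sigma+\tau_k+\mathcal B\big(\beta(v')-\beta(v)\big).$$
This preserves the right side of (3.1).

Since $\beta(v')-\beta(v)\to0$ uniformly, $z'-z-(\nabla\phi_k,\tau_k)\to0$ uniformly on $\{|v|<L\}$. For large $k$ we also have $[z'-z]\le C'(1+|\nabla v|)$ everywhere, with $C'$ independent of $L$. Choosing first $L$ and then $k$ large gives (3.3).

*Step 3: iteration.* Apply Step 2 repeatedly, with parameters $\delta_j\le1$, to obtain $z_1,z_2,\dots$ from $z_0=(\nabla v,\sigma)$. By Hölder's inequality,
$$\int_Q\omega(x,z_j)\le\delta_j^{1/\hat q}\,\|\mu+[z_j]\|_q^{q-p+1}.$$
By (3.3), the last norm is bounded independently of $\delta_j$. So we can arrange
$$\delta_j+\int_Q\omega(x,z_j)\le2^{-j}\min\{I,\varepsilon\}\qquad(j\geq1).$$
As $\int_Q\omega(x,z_0)\le CI$, we get $\int_Q[z_{j+1}-z_j]^q\le C2^{-j}I$ for all $j\ge0$. Thus $z_j$ converges in $L^q\times L^{\hat q}$ to a pair $(\nabla u,A(x,\nabla u))$, and $v_j\to u$ uniformly. All assertions follow. ∎

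### Proof of Theorem 1, and of (MR) at flexible exponents

Call $(v,H)$ a *starting pair* of exponent $q$ if $v\in W^{1,q}_{\rm loc}$ satisfies the boundary condition, $\beta(v)\in L^1_{\rm loc}$, $H\in L^{\hat q}_{\rm loc}$, and
$$-\operatorname{div}H+\beta(v)=\beta(g).$$

Suppose we have such a pair, $f\in L^q_{\rm loc}$, and $A(x,\cdot)$ is uniformly $q$-flexible. Tile $\Omega\setminus\{0\}$ by cubes with $\operatorname{diam}Q\le\frac12\operatorname{dist}(Q,0)$. Any cube meeting $B_R$ then lies in $B_{3R/2}$. On each cube with $I>0$, apply Proposition 3.1 with $\sigma=H+Jf$ and with $\varepsilon\le1$ so small that $\varepsilon^s|Q|\le I$. On the other cubes keep $u=v$.

The corrections lie in $W_0^{1,q}(Q)$, and their sum converges in each $W^{1,q}(\Omega_R)$. So the boundary condition is preserved. Summing (3.1), we get a solution of (P) with $|u-v|\le1$ and
$$\int_{\Omega_R}\big(|\nabla u|^q+|u-v|^s\big)\le C\int_{\Omega_{3R/2}}\big(|\nabla v|^q+|H|^{\hat q}+|f|^q+\mu^q\big). \tag{3.4}$$

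*First starting pair.* Under the hypotheses of Theorem 1(b), take $v=0$ and $H=\nabla h$, where $-\Delta h=\beta(g)1_\Omega$ in $\mathcal D'(\mathbb R^d)$. Locally, $h$ is a Newtonian potential plus a harmonic function, so $H\in L^{\hat q}_{\rm loc}$. With Proposition 2.1 this proves (b). Taking $q=m$ and $s=r-1$ proves (a) for $p>2-1/d$.

*Second starting pair.* Let $q$ be admissible and $g\in L^s_{\rm loc}$. We follow the test function method of [BGV]. Let $v_k\in W^{1,p}_0(\Omega_k)\cap L^r$ be the variational solution of
$$-\Delta_pv_k+\beta(v_k)=\beta(g1_{|g|\le k}),$$
extended by zero. Put $\gamma=r-s\in(0,1)$ and $y=R^{-p/(r-p)}+|v_k|$. Let $\eta$ be a cutoff between $B_{3R/2}$ and $B_{2R}$. Testing with $\eta^\kappa y^{-\gamma}v_k$ gives
$$\int\eta^\kappa y^{-\gamma}\big((1-\gamma)|\nabla v_k|^p+|v_k|^r\big)\le\frac CR\int\eta^{\kappa-1}|\nabla v_k|^{p-1}y^{1-\gamma}+\int\eta^\kappa|g|^{r-1}y^{1-\gamma}.$$
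Apply Young's inequality with exponents $(p',\frac{ps}{p-\gamma},\kappa)$ to the first term on the right, and with $(\frac s{r-1},\frac s{1-\gamma})$ to the second. Use also
$$y^s\le C|v_k|^ry^{-\gamma}+CR^{-\kappa},\qquad|\nabla v_k|^q\le|\nabla v_k|^py^{-\gamma}+y^s.$$
The result is
$$\int_{\Omega_{3R/2}}\big(|\nabla v_k|^q+|v_k|^s\big)\le C\int_{\Omega_{2R}}|g|^s+CR^{d-\kappa}.$$
Along a subsequence, $v_k\to v$ a.e. and weakly in $W^{1,q}_{\rm loc}$, and $J\nabla v_k\rightharpoonup H$ in $L^{\hat q}_{\rm loc}$. Since $s>r-1$, also $\beta(v_k)\to\beta(v)$ in $L^1_{\rm loc}$. So $(v,H)$ is a starting pair, and $|\nabla v|^q+|v|^s+|H|^{\hat q}$ obeys the same bound. There is no need to identify $H$.

By (3.4), **at every admissible exponent at which $A$ is uniformly flexible, (P) has a solution satisfying (MR).**

Finally, this pair is also a starting pair of exponent $m$. In the remaining case of Theorem 1(a) we may assume $s<r$, and then $ps/r$ is admissible. This completes the proof of Theorem 1. ∎

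## 4. The critical exponent

Given a field $w=(X,S)$, define its *defect* $f$ by $Jf=JX-S$. Let $\mathrm{CZ}(q)$ be the statement
$$\|X\|_q\le C\|f\|_q\quad\text{for all fields in }L^q\times L^{\hat q}(\mathbb R^d).$$
This is the estimate in Theorem 2(b).

For $m<q\le p$, test fields are dense among these fields. In particular $\int X:S=0$ when $q=p$, so $\mathrm{CZ}(p)$ holds. For a test field let $\mathcal M=(M[w]^m)^{1/m}$, where $M$ is the Hardy–Littlewood maximal operator. The function $\mathcal M$ is continuous and vanishes at infinity.

**Lemma 4.1.** *Let $(\nabla u,S)$ be a test field, $\lambda>0$ and $O=\{\mathcal M>\lambda\}$. There is a field $(\nabla u_\lambda,S_\lambda)$ with $[(\nabla u_\lambda,S_\lambda)]\le C\lambda$, such that $u_\lambda=u$, $\nabla u_\lambda=\nabla u$ and $S_\lambda=S$ a.e. outside $O$.*

*Proof.* We use the relative truncation of [BS]. Take Whitney cubes $Q_i$ of $O$ and a partition of unity $\psi_i$ subordinate to the cubes $\frac98Q_i$. Let $\tilde Q_i\subset O$ be the union of the enlarged cubes meeting $Q_i$. These sets have bounded overlap. The mean of $[w]^m$ on $\tilde Q_i$ is at most $C\lambda^m$, because a fixed dilate of $Q_i$ meets $O^c$.

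For $\varphi\in C_c^\infty$ let $\varphi_i$ be its mean on $\frac98Q_i$, and put
$$\varphi_O=\varphi-\sum_i\psi_i(\varphi-\varphi_i).$$
By Poincaré's inequality the series converges in $W^{1,1}$, and $|\nabla\varphi_O|\le C|Q_i|^{-1}\int_{\tilde Q_i}|\nabla\varphi|$ on $Q_i$. Take $u_\lambda=u_O$.

Since $\operatorname{div}S=0$,
$$\Big|\int_OS:\nabla\varphi\Big|=\Big|\int_OS:\nabla\varphi_O\Big|\le C\lambda^{p-1}\int_O|\nabla\varphi|.$$
By the Hahn–Banach theorem there is $S_\lambda$ on $O$ with $|S_\lambda|\le C\lambda^{p-1}$ and $\int_O(S-S_\lambda):\nabla\varphi=0$ for all $\varphi$. Extend it by $S$ outside $O$. ∎

**Lemma 4.2.** *If $\mathrm{CZ}(q)$ holds for some $q\in(m,p]$, then $\mathrm{CZ}(q-\delta)$ holds with a uniform constant for all small $\delta>0$.*

*Proof.* This is Lewis's argument [L]. Applying $\mathrm{CZ}(q)$ to the truncation of a nonzero test field gives
$$\int_{\mathcal M\le\lambda}[w]^q\le C\int_{\mathcal M\le\lambda}|f|^q+C\lambda^q|\{\mathcal M>\lambda\}|.$$
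Integrate against $\delta\lambda^{-1-\delta}d\lambda$. Use $|f|\le C\mathcal M$ and Young's inequality in the form $[w]^{q-\delta}\le[w]^q\mathcal M^{-\delta}+\delta\mathcal M^{q-\delta}$. This yields
$$\int[w]^{q-\delta}\le C\int|f|^{q-\delta}+C\delta\int\mathcal M^{q-\delta}.$$
For small $\delta$, the maximal theorem lets us absorb the last term. ∎

Suppose $J$ is $q$-flexible. Apply Proposition 3.1 with $\beta=0$, $\sigma=0$, a nonzero $v\in C_c^\infty(Q)$ and small $\varepsilon$. This gives a nonzero compactly supported $W^{1,q}$ solution of $\Delta_pu=0$ in $\mathbb R^d$. In particular $\mathrm{CZ}(q)$ fails. Proposition 2.1, and Lemma 4.2 at $q=p$, therefore show that
$$a=q_*:=\inf\{q\in[m,p):J\text{ is not }q\text{-flexible}\}\quad\text{lies in }(m,p).$$

Every $q\in[m,a)$ is flexible, so Theorem 3(a) is proved. So is Theorem 2 for $q<a$: for part (c), apply Proposition 3.1 on unit cubes with $\beta=0$, $v=0$ and $\sigma=Jf$. By Lemma 4.2, **$\mathrm{CZ}(a)$ fails**.

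Take non-flexible exponents $q_j\to a$. For $J$ the envelopes $V_\Lambda$ are homogeneous under $t\circ z$. We can choose $\Lambda_j$ so that their maxima on $\{[z]=1\}$ tend to infinity. Dividing by these maxima and passing to a limit, we obtain a quasiconvex $\Phi\ge0$ with
$$\Phi(t\circ z)=t^a\Phi(z),\qquad\max_{[z]=1}\Phi=1,\qquad\Phi(\xi,J\xi)=0\ \text{ for all }\xi.$$

**Lemma 4.3.** *Neither $\Phi(0,\cdot)$ nor $\Phi(\cdot,0)$ vanishes identically.*

*Proof.* The function $\Phi(\xi,L\sigma)$ is quasiconvex and homogeneous, and it vanishes where $L\sigma=J\xi$. Normalize it to have maximum $1$ on $\{[z]=1\}$. If $\Phi(0,\cdot)\equiv0$, let $L\to\infty$. If $\Phi(\cdot,0)\equiv0$, let $L\to0$. In either case we get a nonzero quasiconvex limit $\Phi_\infty\le[\cdot]^a$ that vanishes whenever $\xi=0$ or $\sigma=0$.

Fix $(\xi,\sigma)$, with columns $\xi_i,\sigma_i$. For small $\ell$ take disjoint intervals $I,I'\subset(0,1)$ of lengths $\ell$ and $\ell^{(p-1)/(d-1)}$. The columns
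$$X_i=\ell^{-1}1_I(x_i)\,\xi_i,\qquad S_i=\ell^{1-p}\prod_{j\ne i}1_{I'}(x_j)\,\sigma_i$$
define a periodic field $w$ with mean $(\xi,\sigma)$ and $[w]\le C/\ell$. Its two components are both nonzero only on a set of measure at most $d\ell^p$. Hence $\Phi_\infty(\xi,\sigma)\le C\ell^{p-a}\to0$, a contradiction. ∎

Write $G(X,Y)=(JX-JY):(X-Y)$. We use the standard inequality
$$G(X,Y)\ge c(|X|+|Y|)^{p-2}|X-Y|^2. \tag{4.1}$$

The idea of the next lemma is as follows. For $p>2$, a large background solution carries any additional flux at almost no cost in gradient. A nontrivial background of mean zero would therefore force $\Phi(0,\cdot)\equiv0$.

**Lemma 4.4.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that all periodic fields $(Y,S)\in L^p\times L^{p'}$ of mean zero satisfy*
$$\|Y\|_m\le\varepsilon\|Y\|_a+C_\varepsilon\|JY-S\|_{\hat a}^{1/(p-1)}.$$

*Proof.* Otherwise there are such fields with $\|Y_k\|_a=1$, $\|Y_k\|_m\ge\varepsilon$ and $e_k=JY_k-S_k\to0$ in $L^{\hat a}$.

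Let $p>2$. Along a subsequence, the distributions of $|Y_k|$ converge to a probability measure $\nu$. Since $m<a$, we have $\alpha:=\nu(\{0\})<1$. Replace the fields by $t_k\circ(Y_k,S_k)$, with $t_k\to\infty$ sufficiently slowly. Writing $E_k=\{|Y_k|\le1\}$, we then have
$$\limsup_k|E_k|\le\alpha,\qquad\min\{|Y_k|,|Y_k|^{-1}\}\to0\text{ in measure},\qquad\|e_k\|_{\hat a}(1+\|Y_k\|_a)^{a-p+1}\to0. \tag{4.2}$$

Fix $\sigma\in\mathbb M$. Let $X_k$ minimize
$$\int_{\mathbb T}\tfrac1p|X|^p-(JY_k+\sigma1_{E_k^c}):X$$
over all curl-free $X\in L^p(\mathbb T)$, with no constraint on the mean. Then $JX_k-JY_k-\sigma1_{E_k^c}$ annihilates all such $X$. Test with $X_k-Y_k$ and use (4.1) and the Cauchy–Schwarz inequality:
$$c\|X_k-Y_k\|_p^p\le\int G(X_k,Y_k)\le C|\sigma|^2\int_{E_k^c}|Y_k|^{2-p}\to0.$$
The limit follows from (4.2) and $p>2$. In particular $\int X_k\to0$.

The Euler equation says that $JX_k-JY_k-\sigma1_{E_k^c}$ is divergence-free with mean zero. Adding $S_k+\sigma$, we see that
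$$w_k=(X_k,\ JX_k-e_k+\sigma1_{E_k})$$
is a field, whose mean tends to $(0,\sigma)$.

On $E_k^c$, compare $w_k$ with $(X_k,JX_k)$, where $\Phi$ vanishes. By (2.2), Hölder's inequality and (4.2),
$$\int_{E_k^c}\Phi(w_k)\le C\|e_k\|_{\hat a}\|X_k\|_a^{a-p+1}+C\|e_k\|_{\hat a}^{\hat a}\to0.$$
On the other hand, $1_{E_k}(w_k-(0,\sigma))\to0$ in $L^a\times L^{\hat a}$. Jensen's inequality now gives $\Phi(0,\sigma)\le\alpha\Phi(0,\sigma)$. Thus $\Phi(0,\cdot)\equiv0$, contrary to Lemma 4.3.

Let $p<2$. The original $S_k$ are bounded in $L^{\hat a}$ and do not tend to zero in measure. Also $J^{-1}S_k-Y_k\to0$ in $L^a$, by Hölder's inequality and the bound
$$|J^{-1}S_k-Y_k|\le C(|S_k|+|JY_k|)^{p'-2}|e_k|.$$
Repeat the argument with the two components exchanged and with $(J^{-1},p',\hat a)$ in place of $(J,p,a)$. The minimization is now over divergence-free fields, whose annihilator consists of the curl-free fields of mean zero. We obtain $\Phi(\cdot,0)\equiv0$, again a contradiction. ∎

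## 5. Estimates above the critical exponent

The next lemma says that a right-hand side which is small only in $L^{\hat a}$ can be neglected in the energy inequality.

**Lemma 5.1.** *Let $E\subset\mathbb R^d$ be compact. Let $b\in W^{1,p}(\mathbb R^d)$, $F\in L^{p'}$ and $\gamma,\tau\in L^\infty$ vanish outside $E$, with $|\gamma|+|\tau|\le L$. Put $X=\nabla b+\gamma$, and suppose that $\operatorname{div}(JX-\tau-F)=0$ in $\mathbb R^d$. Then for all $K,\varepsilon>0$,*
$$\int_E\min\{|X|,K\}^p\le\int_E\big(JX:\gamma+\tau:\nabla b\big)+\varepsilon\int_E(1+|X|^a)+C\int_E|F|^{\hat a},$$
*where $C=C(K,L,\varepsilon)$ does not depend on $E$.*

*Proof.* Assume $|E|>0$. By Vitali's theorem, almost all of the half-cell $(0,\frac12)\times(-\frac12,\frac12)^{d-1}$ is covered by disjoint homothetic copies of $E$. Transplant $b,\gamma,\tau,F$ to these copies, scaling $b$ so that its gradient keeps its values. Extend under $x\mapsto-x$, with $b$ even and $\gamma,\tau,F$ odd, and then extend periodically. The equation now holds on $\mathbb T$. The averages over $E$ of the integrands in the statement have become integrals over $\mathbb T$.

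Let $Y\in L^p$ be the gradient of a periodic solution of $\operatorname{div}(JY-F)=0$. By uniqueness $Y$ is odd, so the field $(Y,JY-F)$ has mean zero. Subtracting the equations and testing with $\nabla b-Y$ gives
$$\int G(X,Y)\le\int\big(JX:\gamma+\tau:\nabla b\big)+L\int\big(|Y|^{p-1}+|Y|\big). \tag{5.1}$$
By (4.1), $|Y|\le2|X|+CG^{1/p}$. As $m<a<p$, (5.1) and Young's inequality give
$$\int\big(G+|Y|^a\big)\le C_L\int(1+|X|^a).$$
Lemma 4.4 and Young's inequality then give, for any $\varepsilon'>0$,
$$\int|Y|^m\le\varepsilon'\int(1+|X|^a)+C_{\varepsilon',L}\int|F|^{\hat a}. \tag{5.2}$$

Finally, $G\ge(|X|^{p-1}-|Y|^{p-1})(|X|-|Y|)$. Treating separately the cases of $|Y|$ small and $|Y|$ bounded away from zero, we find
$$\min\{|X|,K\}^p+L\big(|Y|^{p-1}+|Y|\big)\le G(X,Y)+\tfrac\varepsilon2+C(K,L,\varepsilon)|Y|^m.$$
Integrate this and use (5.1) and (5.2). ∎

Let $(\nabla u,S)$ be a test field with defect $f$. Use Lemma 4.1 with $\lambda=1$, and apply Lemma 5.1 with $\varepsilon=1$, $E=\{\mathcal M\ge1\}$ and
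$$b=u-u_1,\qquad\gamma=1_O\nabla u_1,\qquad\tau=1_O(S_1+1_{|f|\le1}Jf),\qquad F=1_O1_{|f|>1}Jf.$$
Here $X=1_O\nabla u$, and $JX-\tau-F=S-S_1$ is divergence-free. Using $|\nabla u|\le\mathcal M$ and homogeneity, we obtain for all $\lambda>0$ and $K\ge1$
$$\int_{|\nabla u|>\lambda}\min\Big\{\frac{|\nabla u|}\lambda,K\Big\}^p\le\frac C{\lambda^a}\int_{\mathcal M\ge\lambda}\mathcal M^a+\frac{C_K}{\lambda^a}\int_{|f|>\lambda}|f|^a. \tag{5.3}$$
The constant $C$ is independent of $K$.

**Proposition 5.2.** *Let $a<q_1\le q\le p$. If $\nabla u,f\in L^{q_1}(\mathbb R^d)$ and $\Delta_pu=\operatorname{div}Jf$, then $\|\nabla u\|_q\le C\|f\|_q$. In particular $\mathrm{CZ}(q)$ holds.*

*Proof.* Let $q<p$ and $\Psi(t)=\min\{t^q,T^{q-q_1}t^{q_1}\}$. For a test field, the left side of (5.3) is at least $K^p|\{|\nabla u|>K\lambda\}|$. Integrate (5.3) against $\Psi(\lambda)\,d\lambda/\lambda$. Since $\Psi(t)/t^{q_1}$ is nondecreasing and $\Psi(t)/t^q$ is nonincreasing,
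$$K^{p-q}\int\Psi(|\nabla u|)\le C\int\Psi(\mathcal M)+C_K\int\Psi(|f|),$$
uniformly in $T$. Integrating the weak type bound $|\{\mathcal M>\lambda\}|\le C\lambda^{-m}\int_{[w]>\lambda/2}[w]^m$ in the same way gives
$$\int\Psi(\mathcal M)\le C\int\big(\Psi(|\nabla u|)+\Psi(|f|)\big).$$
Fixing $K$ large, we get $\int\Psi(|\nabla u|)\le C\int\Psi(|f|)$. By density this holds for all fields in $L^{q_1}\times L^{\hat q_1}$. Now let $T\to\infty$.

If $q_1<q=p$ and $f\in L^p$, the case just proved gives $\nabla u\in L^{p-\delta}$ for small $\delta>0$. Let $\delta\to0$, using the uniform constant of Lemma 4.2. The case $q_1=p$ is $\mathrm{CZ}(p)$. ∎

**Lemma 5.3.** *Let $a<q_1\le q\le p$ with $\frac1{q_1}-\frac1q<\frac1{dm}$. If $u\in W^{1,q_1}(B_2)$ and $\Delta_pu=\operatorname{div}F$ with $F\in L^{\hat q}(B_2)$, then*
$$\|\nabla u\|_{L^q(B_1)}\le C\|u\|_{W^{1,q_1}(B_2)}+C\|F\|_{L^{\hat q}(B_2)}^{1/(p-1)}.$$

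*Proof.* Take a cutoff $\eta$ between $B_1$ and $B_2$ such that $\eta$ and $\eta^{p-1}$ are $C^1$. Then $\Delta_p(\eta u)=\operatorname{div}\tilde F$ in $\mathbb R^d$, where
$$\tilde F=\big(J\nabla(\eta u)-J(\eta\nabla u)\big)+\eta^{p-1}F+\mathcal B\big((J\nabla u-F)\nabla\eta^{p-1}\big).$$
The last term lies in $W_0^{1,\hat q_1}(B_2)\subset L^{\hat q}$. The first is bounded by $C|u|^{p-1}$, plus $C|u||\nabla u|^{p-2}$ if $p>2$.

Sobolev's inequality gives $u\in L^q$. For $p>2$ it also gives $u\in L^t$, where
$$\frac1t=\frac{p-1}q-\frac{p-2}{q_1}>\max\Big\{0,\frac1{q_1}-\frac1d\Big\}.$$
So $\|\tilde F\|_{\hat q}^{1/(p-1)}$ is bounded by the right side of the claim. Apply Proposition 5.2. ∎

**Lemma 5.4.** *Let $a<q<p$ and let $B$ be a ball. Suppose $u_k\in W^{1,p}(B)$, $u_k\rightharpoonup u$ in $W^{1,q}(B)$, and $\Delta_pu_k=\operatorname{div}F_k$, where $F_k\to F$ in $L^t(B)$ for some $t>1$. Then $\nabla u_k\to\nabla u$ in $L^{q_1}(B)$ for all $q_1<q$.*

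*Proof.* We may assume $t\le\hat q$. Pass to a subsequence such that $J\nabla u_k$ converges weakly in $L^{\hat q}$, $|\nabla u_k-\nabla u|\rightharpoonup h$ in $L^q$, and $|\nabla u_k|^q$ converges to a measure. It suffices to prove $h=0$.

Let $x_0$ be a Lebesgue point of all the limit functions at which that measure has finite density. Almost every point qualifies. Put $\xi=\nabla u(x_0)$, and let $\sigma$ be the value at $x_0$ of the limit of $J\nabla u_k$. A diagonal sequence of blow-ups $v_j(y)=\rho_j^{-1}(u_{k_j}(x_0+\rho_jy)-c_j)$ satisfies, on $B_1$,
$$v_j\rightharpoonup\xi y\text{ in }W^{1,q},\qquad S_j:=J\nabla v_j-\sigma\rightharpoonup0\text{ in }L^{\hat q},\qquad\int_{B_1}|\nabla v_j-\xi|\to|B_1|h(x_0).$$
Moreover $\operatorname{div}(S_j-F_j')=0$, where $F_j'=F_{k_j}(x_0+\rho_j\,\cdot)-F(x_0)\to0$ in $L^t$.

Let $\mathbb P$ be the Helmholtz projection of $B_1$. It is bounded on all Lebesgue spaces with exponent in $(1,\infty)$, and its range consists of the fields whose zero extension is divergence-free. For fixed $\eta\in C_c^\infty(B_1;[0,1])$, the field
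$$\eta(S_j-F'_j)-\mathcal B\big((S_j-F'_j)\nabla\eta\big)$$
lies in this range. By Rellich's theorem it follows that
$$\eta S_j-\mathbb P(\eta S_j)\to0\text{ in }L^t,\qquad(v_j-\xi y)\otimes\nabla\eta\to0\text{ in }L^q.$$
Both limits persist for cutoffs $\eta_j$ with $|B_1\cap\{\eta_j\ne1\}|\to0$ that vary sufficiently slowly. Put
$$b_j=\eta_j(v_j-\xi y),\qquad X_j=\xi+\nabla b_j,\qquad\tilde F_j=JX_j-\sigma-\mathbb P(\eta_jS_j).$$
Then $\tilde F_j\in L^{p'}$ is bounded in $L^{\hat q}$ and tends to zero in measure. Hence it tends to zero in $L^{\hat a}$.

Let $\nu$ be a limit of the distributions of $X_j$ on $B_1$, normalized to be probability measures. By equi-integrability,
$$\int X\,d\nu=\xi,\qquad\int JX\,d\nu=\sigma,\qquad\int|X-\xi|\,d\nu=h(x_0).$$
Apply Lemma 5.1 with $E=\overline{B_1}$, $\gamma=\xi1_E$ and $\tau=\sigma1_E$. Letting $j\to\infty$, then $\varepsilon\to0$, then $K\to\infty$, we get $\int|X|^pd\nu\le\sigma:\xi$. Hence
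$$\int G(X,\xi)\,d\nu=\int|X|^pd\nu-\sigma:\xi\le0.$$
So $\nu=\delta_\xi$ and $h(x_0)=0$. ∎

**Lemma 5.5.** *Let $a<q<p$. For every ball $B$ and $f\in L^p(B)$ there is $v\in W^{1,p}(B)$ with $\Delta_pv=\operatorname{div}Jf$ and $\|\nabla v\|_{L^q(B)}\le C\|f\|_{L^q(B)}$. The constant is independent of $B$.*

*Proof.* By (2.1), with $\eta$ approximating the indicator of a cube, and by density, $\mathrm{CZ}(q)$ also holds for periodic fields of mean zero. Rescale $B$ into the half-cell. Extend $f$ by zero, then oddly, then periodically. As in Lemma 5.1, the periodic solution $v$ gives a field $(\nabla v,J\nabla v-Jf)$ of mean zero. Apply $\mathrm{CZ}(q)$ to it. ∎

### End of the proof of Theorem 2

Let $q>a$. Part (a) follows by iterating Lemma 5.3, and (b) is Proposition 5.2. For (c), apply Lemma 5.5 on $B_k$ to $f1_{|f|\le k}$, subtract constants, and pass to the limit by Lemma 5.4.

It remains to disprove the solvability statement in (c) for $q=a$. Suppose it holds. Let $(\nabla u_0,S_0)$ be a test field with defect $f$, and let $u$ be a solution for this $f$ with $\|\nabla u\|_a\le C\|f\|_a$.

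Approximate $(\nabla u,J\nabla u-Jf)$ in $L^a\times L^{\hat a}$ by test fields, and apply (5.3) with a fixed $\lambda>2\|f\|_\infty$. The defects converge to $f$ in $L^a$, so the term containing $C_K$ tends to zero. The other term stays bounded, by the maximal theorem. Letting $K\to\infty$ afterwards shows that $\nabla u\in L^p$.

Then $(\nabla u-\nabla u_0,\,J\nabla u-J\nabla u_0)$ is a field in $L^p\times L^{p'}$. So $\int G(\nabla u,\nabla u_0)=0$, and $\nabla u=\nabla u_0$. Thus $\|\nabla u_0\|_a\le C\|f\|_a$ for every test field. This contradicts the failure of $\mathrm{CZ}(a)$. ∎

## 6. Absorption above the critical exponent

Let $q>a$ be admissible. The condition $q>d(1-p/r)$ is the same as $\kappa>d$. By an *energy solution* we mean a distributional solution $u\in W^{1,p}\cap L^r$ of
$$-\Delta_pu+\beta(u)=-\operatorname{div}Jf+\beta(g),\qquad f\in L^p,\ g\in L^r.$$
Put
$$U=|\nabla u|+|u|^{r/p},\qquad D=|f|+|g|^{r/p}.$$
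The equation is invariant under $u\mapsto\rho^{p/(r-p)}u(\rho\,\cdot)$, with $g$ scaled like $u$ and $f$ like $\nabla u$. This scaling multiplies $U$ and $D$ by $\rho^{r/(r-p)}$.

**Proposition 6.1.** *If $N=1$ or $\kappa>d$, every energy solution in $B_{2R}$ satisfies*
$$\int_{B_R}U^q\le C\int_{B_{2R}}D^q+CR^{d-\kappa}. \tag{6.1}$$

We shall use a standard absorption argument. To prove (6.1), it suffices to show that
$$\int_BU^q\le\varepsilon\int_{2B}U^q+C\int_{B_{2R}}D^q+C\rho^{d-\kappa} \tag{6.2}$$
for all balls $B$ of radius $\rho$ with $2B\subset B_{2R}$, where $\varepsilon=\varepsilon(d,\kappa)$ is small. Indeed, let $\Sigma$ be the supremum of $\rho^\kappa\int_BU^q$ over balls with $4B\subset B_{2R}$. It is finite. Covering $2B$ by boundedly many balls of radius $\rho/2$ gives
$$\Sigma\le C(d,\kappa)\,\varepsilon\Sigma+CR^\kappa\int_{B_{2R}}D^q+CR^d.$$
Absorb the first term, and cover $B_R$ by balls of radius $R/4$.

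### Proof for $N=1$

Fix $q_1$ with $\max\{a,p-p/r\}<q_1<q$, and let $\Theta(t)=\min\{t^p,t^{q_1}\}$. Put $\lambda_0=R^{-r/(r-p)}$. We claim that, for $\lambda\ge\lambda_0$ and $\varepsilon>0$,
$$|B_R\cap\{U>2\lambda\}|\le\int_{B_{2R}}\Big(\varepsilon\,\Theta(U/\lambda)+C_\varepsilon\Theta(D/\lambda)+C_\varepsilon(\lambda_0/\lambda)^p\Big). \tag{6.3}$$
Note that $\int_0^\infty\lambda^{q-1}\Theta(t/\lambda)\,d\lambda=Ct^q$, and that the levels $\lambda<\lambda_0$ contribute at most $CR^{d-\kappa}$ to $\int_{B_R}U^q$. So integrating (6.3) against $\lambda^{q-1}d\lambda$, on each sub-ball, gives (6.2).

By scaling, it suffices to prove (6.3) for $\lambda=1$ and $R\ge1$. Split $f=f'+f''$, where $f'=f1_{|f|>1}$ is extended by zero outside $B_{2R}$. Lemma 5.5 gives $v\in W^{1,p}(B_{4R})$ with
$$\Delta_pv=\operatorname{div}Jf',\qquad\int_{B_{4R}}|\nabla v|^{q_1}\le C\int_{B_{2R}}\Theta(D).$$

Take a partition of unity $\chi_j$ on $B_{2R}$, with $|\nabla\chi_j|\le C$, subordinate to unit balls $B^j\subset B_{4R}$ of bounded overlap. Let $c_j$ be the mean of $v$ on $B^j$, and let $T$ be truncation at $\pm3$. Define
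$$\varphi=\sum_j\chi_jT(u-v+c_j),\qquad y=\min\Big\{1,\ |\nabla v|+\sum_j1_{B^j}|v-c_j|\Big\}.$$
Put $\theta=\sum_j\chi_j1_{|u-v+c_j|<3}\in[0,1]$. Then
$$|\varphi-Tu|\le Cy,\qquad|\nabla\varphi-\theta\nabla(u-v)|\le Cy.$$
Let $W=D+|\nabla v|+y+\lambda_0$ and $Z=U+W$. Poincaré's inequality gives
$$\int_{B_{2R}}\Theta(W)\le C\int_{B_{2R}}\big(\Theta(D)+\lambda_0^p\big). \tag{6.4}$$

Let $\eta$ be a cutoff between $B_R$ and $B_{2R}$. Subtract the equations for $u$ and $v$ and test with $\eta\varphi$:
$$\int\eta\big(\theta\,G(\nabla u,\nabla v)+\beta(u)Tu\big)\le C\int_{B_{2R}}\mathcal E, \tag{6.5}$$
where
$$\mathcal E=|f''|^{p-1}Z+Z^{p-1}\big(y+R^{-1}|Tu|\big)+Z^{p-p/r}y+W^{p-p/r}\big(y+|Tu|\big).$$
With $W_1=\min\{W,1\}$, we have
$$|f''|\le W_1,\qquad y\le W_1,\qquad R^{-1}\le W_1^{1-p/r},\qquad y+|Tu|\le C\min\{Z,1\}^{p/r}.$$

Fix a sufficiently small $\alpha>0$. If $Z\le1$, these bounds give $\mathcal E\le CZ^p(W/Z)^\alpha$. If $Z>1$, they give
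$$\mathcal E\le CZ^{\max\{1,\,p-p/r\}}W_1^\alpha+CW^{p-p/r}\le CZ^{q_1}(W/Z)^\alpha.$$
In both cases $\mathcal E\le\varepsilon\Theta(U)+C_\varepsilon\Theta(W)$.

Now consider a point of $B_R$ where $U>2$ and $y\le\frac12$. Either $|u|>1$, or else $\theta=1$, $|\nabla u|>1$ and $|\nabla v|\le\frac12$. In both cases the integrand on the left of (6.5), which is nonnegative everywhere, is at least a positive constant. Also $|B_R\cap\{y>\frac12\}|\le C\int_{B_{2R}}\Theta(W)$. Together with (6.4), this proves (6.3). ∎

### Proof for $\kappa>d$

We have
$$\frac1q-\frac1s=\frac{r-1}s-\frac1{\hat q}=\frac1\kappa<\frac1d.$$
Thus, on balls, $W^{1,q}$ embeds compactly in $L^s$, and the operator $\nabla\Delta^{-1}$ given by the Newtonian potential maps $L^{s/(r-1)}$ into $L^{\hat q}$. The same holds for every exponent between $q$ and $p$.

*Step 1: if $u\in W^{1,q}_{\rm loc}(\mathbb R^d)$ and $\Delta_pu=\beta(u)$, then $u=0$.* Let $q\le q_1\le q_2\le p$ with
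$$\frac1{q_1}-\frac1{q_2}<\min\Big\{\frac1{dm},\frac1d-\frac1\kappa\Big\}.$$
If $u\in W^{1,q_1}_{\rm loc}$, then $u\in L^{rq_2/p}_{\rm loc}$. So $\beta(u)$ is locally the divergence of an $L^{\hat q_2}$ field, and Lemma 5.3 gives $u\in W^{1,q_2}_{\rm loc}$. After finitely many steps, $u\in W^{1,p}_{\rm loc}\cap L^r_{\rm loc}$.

Let $\ell=pr/(r-p)>d$. Testing with $\eta^\ell u$, for a cutoff $\eta$ between $B_R$ and $B_{2R}$, gives $\int_{B_R}|u|^r\le CR^{d-\ell}$. This tends to zero as $R\to\infty$.

*Step 2: concentration of $u$ forces concentration of the data.* Scale to $R=1$, extend $U$ by zero outside $B_2$, and assume $U\not\equiv0$. Define $\rho(x)$ by
$$\rho(x)^{\kappa-d}\int_{B_{\rho(x)}(x)}U^q=1.$$
Since $\kappa>d$, the function $\rho$ is well defined, $1$-Lipschitz and bounded below by a positive constant.

For $L>1$, call the ball $B_{L\rho(x)}(x)$ *good* if it lies in $B_2$ and $\rho\ge\rho(x)/2$ on it. We claim that there is $L$, independent of the solution, such that every good ball satisfies
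$$\rho(x)^{d-\kappa}\le L\int_{B_{L\rho(x)}(x)}D^q. \tag{6.6}$$

Otherwise, rescaling gives energy solutions $u_k$ on $B_k$ with
$$\int_{B_k}D_k^q\to0,\qquad\int_{B_1}U_k^q=1,\qquad\int_{B_{1/2}(y)}U_k^q\le2^{\kappa-d}\quad(y\in B_{k-1}).$$
A subsequence converges to some $u$, weakly in $W^{1,q}_{\rm loc}$ and strongly in $L^s_{\rm loc}$. On each ball $B$ we have $\Delta_pu_k=\operatorname{div}F_k$, where
$$F_k=Jf_k+\nabla\Delta^{-1}\big(1_B(\beta(u_k)-\beta(g_k))\big)$$
converges in $L^{\hat q}(B)$. By Lemma 5.4, $u_k\to u$ in $W^{1,q_1}_{\rm loc}$ for all $q_1<q$. So $\Delta_pu=\beta(u)$, and $u=0$ by Step 1. Then $F_k\to0$, and Lemma 5.3 gives $\int_{B_1}U_k^q\to0$. This contradiction proves (6.6).

*Step 3: summation.* We use the doubling argument of [PQS]. Let $x\in B_{3/2}$ with $\rho(x)\le1/(8L)$. If its ball is not good, move to a point of that ball where $\rho$ is less than half as large, and repeat. All these balls lie in $B_{2L\rho(x)}(x)\subset B_2$. Since $\inf\rho>0$, the process ends at a good ball with centre $x'$, where $\rho(x')\le\rho(x)$.

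Select a maximal disjoint family of good balls $B_{L\rho_i}(x_i)$, going through dyadic ranges of radii with the smallest first. Every good ball meets a selected ball of at most twice its radius. So for $x$ as above there is $i$ with $\rho_i+|x-x_i|\le C\rho(x)$. By $\kappa>d$, (6.6) and disjointness,
$$\int_{B_{3/2}}\rho^{-\kappa}\le C+C\sum_i\int_{\mathbb R^d}\frac{dx}{(\rho_i+|x-x_i|)^{\kappa}}\le C+C\sum_i\rho_i^{d-\kappa}\le C+C\int_{B_2}D^q.$$
Finally, $\tilde\rho=\min\{\rho,\frac12\}$ is $1$-Lipschitz. Fubini's theorem therefore gives
$$\int_{B_1}U^q\le C\int_{B_{3/2}}\tilde\rho(x)^{-d}\int_{B_{\tilde\rho(x)}(x)}U^q\,dy\,dx\le C\int_{B_{3/2}}\tilde\rho^{-\kappa}.$$
These two estimates prove (6.1). ∎

### Proof of Theorem 3(b)

Let $u_k\in W_0^{1,p}(\Omega_k)\cap L^r$ be the variational solution with data $f1_{|f|\le k}$ and $g1_{|g|\le k}$. If $\Omega=\mathbb R^d$, then (6.1) gives (MR) for $u_k$ whenever $k>2R$.

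Let $\Omega$ be a $C^1$ domain. Near a boundary point write $\Omega=\{x_d>h(x')\}$, with $|\nabla h|$ as small as we wish. Flatten the boundary by $(x',x_d)\mapsto(x',x_d-h(x'))$. This map has Jacobian determinant $1$, and its Jacobian matrix $P$ is close to the identity. The transformed function $\tilde u_k$ is an energy solution with datum $\tilde f_k$ given by
$$J\tilde f_k=(Jf_k)P^T+J\nabla\tilde u_k-J(\nabla\tilde u_kP)P^T.$$
In a sufficiently small neighbourhood we thus have $|\tilde f_k|^q\le C|f|^q+\varepsilon|\nabla\tilde u_k|^q$, for any prescribed $\varepsilon>0$.

Odd reflection gives an energy solution in a full ball. Applying Proposition 6.1 on its sub-balls yields (6.2), and hence (6.1), with $D$ formed from the original data, flattened and reflected. Covering $\overline{\Omega_R}$ by finitely many small interior and boundary neighbourhoods gives (MR) for $u_k$, $k>2R$, with a constant depending on $\Omega$ and $R$.

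In both cases a subsequence converges to some $u$, a.e. and weakly in $W^{1,q}_{\rm loc}\cap L^s_{\rm loc}$. The estimate and the boundary condition pass to the limit. Since $s>r-1$, we have $\beta(u_k)\to\beta(u)$ in $L^1_{\rm loc}$.

On a ball in $\Omega$, the zeroth-order terms are bounded in $L^1$. They are therefore divergences of fields that are precompact in $L^t$ for $1<t<d/(d-1)$. Lemma 5.4 now gives $J\nabla u_k\to J\nabla u$ in $L^1$ on that ball. Hence $u$ solves (P). ∎

## References

- [AM] G. Akagi, H. Miyakawa, *Existence of distributional solutions to degenerate elliptic systems for locally integrable forcing*, arXiv:2410.00585.
- [BB] Ph. Bénilan, H. Brezis, *Nonlinear problems related to the Thomas–Fermi equation*, J. Evol. Equ. 3 (2003).
- [BGV] L. Boccardo, T. Gallouët, J. L. Vázquez, *Nonlinear elliptic equations in $\mathbb R^N$ without growth restrictions on the data*, J. Differential Equations 105 (1993).
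- [Br] H. Brezis, *Semilinear equations in $\mathbb R^N$ without condition at infinity*, Appl. Math. Optim. 12 (1984).
- [BDS] M. Bulíček, L. Diening, S. Schwarzacher, *Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems*, Anal. PDE 9 (2016).
- [BS] M. Bulíček, S. Schwarzacher, *Existence of very weak solutions to elliptic systems of $p$-Laplacian type*, Calc. Var. PDE 55 (2016).
- [CT] M. Colombo, R. Tione, *Non-classical solutions of the $p$-Laplace equation*, J. Eur. Math. Soc., doi:10.4171/JEMS/1462.
- [FM] I. Fonseca, S. Müller, *$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures*, SIAM J. Math. Anal. 30 (1999).
- [G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011, Chapters II–III.
- [IS] T. Iwaniec, C. Sbordone, *Weak minima of variational integrals*, J. Reine Angew. Math. 454 (1994).
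- [L] J. L. Lewis, *On very weak solutions of certain elliptic systems*, Comm. PDE 18 (1993).
- [PQS] P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
- [S] A. Schikorra, *Failure of $L^r$-Calderón–Zygmund estimates for the $p$-Laplace equation for small $r$*, arXiv:2408.03546.
- [SV] A. Schikorra, A. Vincent, *Calderón–Zygmund estimates and their failure for PDE with linear growth*, arXiv:2611.15636.
- [YZ] B. Yan, Z. Zhou, *$L^p$-mean coercivity, regularity and relaxation in the calculus of variations*, Nonlinear Anal. 46 (2001).
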